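\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The Spectral Complete Intersection Theorem for Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spectral complete intersection problem is to find the $t$-intersecting
$k$-uniform families on $n$ points with the largest adjacency-tensor spectral
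radius. Cao, Lu and Zhang determined when the full $t$-star is extremal, and
conjectured that some Frankl family
$\A_i=\{F\in\binom{[n]}k:|F\cap[t+2i]|\ge t+i\}$ is always extremal. We prove
this conjecture and classify the extremal families. Let $2\le t<k$ and
$n>2k-t$, and let $r$ be given by
$(k-t+1)(2+\frac{t-1}{r+1})\le n<(k-t+1)(2+\frac{t-1}r)$, so that $\A_r$ has
maximum cardinality. Then, up to permutation, the spectrally extremal family is
whichever of $\A_r$ and $\A_{r+1}$ has the larger radius, or both in case of a
tie. The same holds for the $p$-spectral radius for every $p\ge k$. The proof
compares both the push and the pull of Ahlswede and Khachatrian through the
entropy of the Perron measure.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}k$ be the set of its $k$-subsets.
A subfamily of $\binom{[n]}k$ is \emph{$t$-intersecting} if any two of its
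members share at least $t$ points. The condition is restrictive only when
$n>2k-t$. The basic examples are the \emph{Frankl families}
\[
 \A_i:=\left\{F\in\binom{[n]}k:|F\cap[t+2i]|\ge t+i\right\},
 \qquad 0\le i\le k-t.
\]
By the theorems of Erd\H{o}s, Ko and Rado~\cite{EKR} and of
Wilson~\cite{Wilson}, the full $t$-star $\A_0$ has maximum cardinality when
$n\ge(t+1)(k-t+1)$. For $2\le t<k$ and $n>2k-t$ there is a unique integer
$0\le r\le k-t$ with
\begin{equation}\label{eq:r}
 (k-t+1)\left(2+\frac{t-1}{r+1}\right)\le n<
 (k-t+1)\left(2+\frac{t-1}{r}\right),
\end{equation}
where the upper bound is infinite for $r=0$. The complete intersection theorem
of Ahlswede and Khachatrian~\cite{AK} says that $\A_r$ has maximum cardinality.

For the spectral problem, write $x^F=\prod_{i\in F}x_i$ and put
\[
 P_\F(x):=k\sum_{F\in\F}x^F,
 \qquad
 \rho^{(p)}(\F):=\max\Bigl\{P_\F(x):x\ge0,\ \sum_ix_i^p=1\Bigr\}.
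\]
Up to a constant factor, this is the \emph{$p$-spectral radius} of Keevash, Lenz
and Mubayi~\cite{KLM}. For $p=k$ it is the spectral radius of the adjacency
tensor~\cite{CooperDutle}. Once $p$ is fixed, we abbreviate
$\rho(\F)=\rho^{(p)}(\F)$ and $\rho_i=\rho(\A_i)$. We call a maximizing $x$ a
\emph{Perron vector}, and a $t$-intersecting family of largest radius
\emph{spectrally extremal}.

Keevash, Lenz and Mubayi~\cite{KLM} showed that, for fixed $k$, $t$ and $p>1$,
only full $t$-stars are spectrally extremal when $n$ is large. For $p=k$, Bu,
Feng, Lu and Lu~\cite{BFLL} found the best families not contained in a $t$-star
when $t\le k-2$ and $n\ge100\cdot2^kk^7$. The work closest to ours is that of
Cao, Lu and Zhang~\cite{CLZ}, again for $p=k$. They settled the case $t=1$, and
proved for $t\ge2$ that $\A_0$ is spectrally extremal exactly when
$\rho_0\ge\rho_1$. They conjectured that some Frankl family is spectrally
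extremal for all parameters~\cite[Conjecture~6.1]{CLZ}. They also proposed a
strong form, in which the extremal family is unique up to permutation whenever
the best index is unique.

We prove both forms. We also cover ties, reduce the list of candidates to two,
and allow every $p\ge k$.

\begin{theorem}\label{thm:main}
Let $2\le t<k$, $n>2k-t$ and $p\ge k$, and define $r$ by~\eqref{eq:r}. Every
$t$-intersecting family $\F\subseteq\binom{[n]}k$ satisfies
\[
 \rho(\F)\le\max\{\rho_r,\rho_{r+1}\}.
\]
Equality holds if and only if, up to permutation, $\F$ is a member of
$\{\A_r,\A_{r+1}\}$ attaining this maximum. Moreover,
\begin{equation}\label{eq:unimodal}
 \rho_0<\rho_1<\cdots<\rho_r
 \qquad\text{and}\qquad
 \rho_{r+1}>\rho_{r+2}>\cdots>\rho_{k-t}.
\end{equation}
When $r=k-t$, the terms with index $r+1$ are omitted.
\end{theorem}

Each $\rho_i$ is a maximum in one variable, because a Perron vector of $\A_i$
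takes only two values. So a single explicit comparison decides the problem for
all parameters. By~\eqref{eq:unimodal}, the inequality $\rho_0\ge\rho_1$ forces
$r=0$, and we recover~\cite[Theorem~1.1]{CLZ}. Both candidates are needed. For
$t=2$, $p=k=3$ and $n\ge6$ we have $r=0$, $\rho_0=(n-2)^{2/3}$ and $\rho_1=3$,
so $\A_1$ wins at $n=7$ and $\A_0$ wins at $n=8$. The second candidate can win
only near the lower end of the range~\eqref{eq:r}. All logarithms are natural.

\begin{corollary}\label{cor:explicit}
In the setting of Theorem~\ref{thm:main}, put $B=2+\frac{t-1}{r+1}$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
 \item If $n\ge(k-t+1)B+B\log B$, then $\A_r$ is the only spectrally extremal
 family up to permutation.
 \item If $n<(t+1)(k-t+1)$, then the full $t$-star is not spectrally extremal.
\end{enumerate}
\end{corollary}

For $r=0$ and $p=k$, part (1) is~\cite[Corollary~1.2]{CLZ}. Part (2) shows that
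Wilson's bound is necessary in the spectral problem as well.

The combinatorial operations in the proof are those of Ahlswede and
Khachatrian~\cite{AK,AKPushPull}, which Filmus~\cite{Filmus} adapted to biased
measures. A compressed family is symmetric on an initial segment, its head, and
on a final segment, its tail. A push enlarges the head and a pull enlarges the
tail. Both move edges onto coordinates of smaller Perron weight, which causes a
loss that is absent in the cardinality problem. Cao, Lu and Zhang bound this loss
for the pull by symmetrizing the Perron vector on the tail, and we use their
bound as Lemma~\ref{lem:symmetrization}. It is not enough in general: it allows a
relative loss of order $1/k$, while the gain in the number of boundary edges can
be of relative order $1/k^2$.

Our main step recovers most of the loss. Each operation selects its edges by
means of one extra coordinate $j$, and re-optimizing the weight of $j$ produces a
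compensating gain. We measure the loss and the gain together, using the entropy
description of the spectral radius due to Friedland and
Gaubert~\cite{FriedlandGaubert} and to Chao and Yu~\cite{ChaoYu}. For the push
this suffices. For the pull an error remains, which depends on the ratio of the
largest and smallest Perron coordinates. We control it by comparison with a
truncated hypergeometric distribution.

Section~\ref{sec:prelim} introduces the Perron measure and the required facts on
compressed families. Section~\ref{sec:boundaries} shows that the relevant
boundaries of an extremal family consist of a single layer.
Section~\ref{sec:moves} analyzes the push and the pull of this layer and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:explicit}.
Section~\ref{sec:final} discusses $t=1$ and exponents below $k$.

\section{Perron measures and compressed families}\label{sec:prelim}

Until Section~\ref{sec:final} we assume $2\le t<k$, $n>2k-t$ and $p\ge k$. Write
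$[i,j]=\{i,\ldots,j\}$, and put
\[
 \tau:=t-1\ge1,\qquad \sigma:=n-2k+t-1\ge0,\qquad K:=k-t+1,\qquad
 N(i):=\sigma i-\tau(K-i).
\]
Then $k=K+\tau$, $n=2K+\sigma+\tau$ and $N(i+1)-N(i)=\sigma+\tau$.
Condition~\eqref{eq:r} becomes
\begin{equation}\label{eq:N-sign}
 N(r)<0\le N(r+1).
\end{equation}

\subsection{The Perron measure}

Let $\F$ be a nonempty $t$-intersecting family with Perron vector $x$. For every
$k$-set $F$, whether or not it lies in $\F$, define its \emph{mass} by
$\mu(F):=kx^F/\rho(\F)$. The mass of a family is the sum of the masses of its
members, so $\mu(\F)=1$. Let $\mu_i$ be the mass of $\{F\in\F:i\in F\}$. We begin
with the usual Perron--Frobenius facts.

\begin{lemma}\label{lem:perron}
We have $\mu_i=kx_i^p$ for all $i$. Moreover, $x_i>0$ if and only if $i$ lies in
an edge of $\F$.
\end{lemma}

\begin{proof}
Lagrange multipliers on the support of $x$ show that $\mu_i$ is proportional to
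$x_i^p$, and $\sum_i\mu_i=k$ gives the constant. In particular, isolated vertices
have weight zero. Suppose that an edge has exactly $j\ge1$ vertices of weight
zero. It meets an edge of positive mass, so $j<k\le p$. Giving these vertices a
small weight $\zeta$ increases $P_\F$ by at least a positive multiple of
$\zeta^j$, while renormalizing costs $O(\zeta^p)$. This contradicts the
maximality of $P_\F(x)$.
\end{proof}

The next lemma is one direction of the entropy formula for the spectral
radius~\cite{FriedlandGaubert,ChaoYu}, written relative to $\mu$. For $u\ge0$ and
$v>0$, let
\[
 \Phi(u,v):=u\log(u/v)-u+v=\int_v^u\log(y/v)\dd y\ge0 .
\]

\begin{lemma}\label{lem:entropy}
Let $\G\subseteq\binom{[n]}k$, and let $\nu$ be a probability distribution on the
members of $\G$ of positive mass. Put $\nu_i=\sum_{G\ni i}\nu(G)$. Then
\[
 \log\frac{\rho(\G)}{\rho(\F)}\ge
 \sum_G\nu(G)\log\frac{\mu(G)}{\nu(G)}
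 +\frac1p\sum_{i:\,\mu_i>0}\Phi(\nu_i,\mu_i).
\]
\end{lemma}

\begin{proof}
The vector $y_i=(\nu_i/k)^{1/p}$ is admissible, and
\[
 \frac{P_\G(y)}{\rho(\F)}\ge
 \sum_{G:\,\nu(G)>0}\nu(G)\cdot\frac{\mu(G)}{\nu(G)}
 \prod_{i\in G}\left(\frac{\nu_i}{\mu_i}\right)^{1/p}.
\]
Take logarithms, apply Jensen's inequality, and use $\sum_i\nu_i=\sum_i\mu_i$.
\end{proof}

A family is \emph{left-compressed} if it is closed under replacing a point of an
edge by a smaller point outside that edge. We call $(\F,x)$ an \emph{ordered
pair} if $\F$ is nonempty, $t$-intersecting and left-compressed, and $x$ is a
Perron vector with $x_1\ge\cdots\ge x_n$. It is an \emph{extremal pair} if $\F$
is also spectrally extremal and inclusion-maximal among $t$-intersecting
families. For a left-compressed family, sorting the coordinates of $x$ does not
decrease $P_\F(x)$. Hence each $\A_i$ belongs to an ordered pair.

\begin{lemma}\label{lem:compression}
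Let $\F_0$ be spectrally extremal, with a nonincreasing Perron vector $x$. Then
there is an extremal pair $(\F,x)$ with $|\F|\ge|\F_0|$.
\end{lemma}

\begin{proof}
The standard left shifts preserve cardinality and
$t$-intersection~\cite{Frankl}, and they do not decrease the polynomial at $x$.
Apply nontrivial shifts, and add edges that preserve $t$-intersection, for as
long as possible. Each step increases the number of edges, or keeps it and
decreases the sum of all their points. So the process stops, and $x$ is a Perron
vector of the final family by extremality.
\end{proof}

For an ordered pair and $i<j$, let $\iota_{ij}$ be the mass of
\[
 \{F\in\F:i\in F,\ j\notin F,\ (F\setminus\{i\})\cup\{j\}\notin\F\}.
\]
This quantity controls the drop of the Perron vector from $i$ to $j$.

\begin{lemma}\label{lem:drop}
Let $(\F,x)$ be an ordered pair and $i<j$. If $\mu_i>0$ and $z=\mu_j/\mu_i$, then
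\begin{equation}\label{eq:drop}
 \iota_{ij}\ge\mu_i\bigl(1-z^{1-1/p}\bigr)\ge(1-1/k)(\mu_i-\mu_j).
\end{equation}
Moreover, $x_i=x_j$ if and only if the transposition $(i\,j)$ preserves $\F$.
\end{lemma}

\begin{proof}
If $z=0$, then $j$ is isolated and $\iota_{ij}=\mu_i$. Suppose $z>0$. By
compression, the transposition maps the edges through $i$ that are not counted by
$\iota_{ij}$ bijectively onto the edges through $j$. It multiplies each mass by
$1$ or by $x_j/x_i=z^{1/p}$. Thus $\mu_j\ge z^{1/p}(\mu_i-\iota_{ij})$, which is
the first inequality. The second follows from the concavity of $z^{1-1/p}$.

If $x_i=0$, both vertices are isolated and the last assertion is clear. Let
$x_i>0$. Then the transposition preserves $\F$ exactly when $\iota_{ij}=0$. This
forces $z=1$ by~\eqref{eq:drop}. Conversely, if $z=1$, the bijection preserves
mass and $\iota_{ij}=\mu_i-\mu_j=0$.
\end{proof}

\subsection{Walks of compressed families}

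For $0\le j\le n$, put $w_F(j):=2|F\cap[j]|-j-t$. Consecutive values differ by
$1$, and $w_F(t+2i)$ is even. Also $F\in\A_i$ if and only if $w_F(t+2i)\ge0$. We
need a localized form of Frankl's walk criterion~\cite{Frankl}.

\begin{lemma}\label{lem:walk}
Let $\F$ be left-compressed and $t$-intersecting. Suppose that it is invariant
under permutations of $[u]$ and of $[v+1,n]$, where $u\le v$. Then for all
$F,G\in\F$ there is $j\in[u,v]$ with $w_F(j)+w_G(j)\ge0$.
\end{lemma}

\begin{proof}
Put $c(j)=|F\cap[j]|+|G\cap[j]|-j$. We must find $j$ with $c(j)\ge t$. First we
find such a $j$ in $[0,n]$. Take a counterexample with $|F\cap G|$ minimal, and
let $j=\max(F\cap G)$. If $[j]\subseteq F\cup G$, then $c(j)=|F\cap G|\ge t$.
Otherwise let $i<j$ be the largest point outside $F\cup G$. On $[i,j-1]$ we have
$c\le c(j)-1$. Replacing $j$ by $i$ in $F$ raises $c$ by one on this interval
only, so it gives a counterexample with a smaller intersection.

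Now move the points of $F$ and $G$ to the right ends of the blocks $[u]$ and
$[v+1,n]$. This does not change $c$ on $[u,v]$, and it makes $c$ convex on
$[0,u]$ and on $[v,n]$. As $c(0)=0<t$ and $c(n)=2k-n<t$, the value $t$ is reached
or exceeded on $[u,v]$.
\end{proof}

It follows that a family with a long head and a long tail is close to a Frankl
family.

\begin{lemma}\label{lem:sandwich}
Let $(\F,x)$ be an extremal pair, let $0\le a<b\le k-t$, and put $d=b-a-1$.
Suppose that $\F$ is invariant under permutations of $[t+2a]$ and of
$[t+2b+1,n]$, and that $\F\notin\{\A_a,\A_b\}$. Then $d\ge1$, and $\F$ contains
every $k$-set $E$ with
\begin{equation}\label{eq:sandwich}
 |E\cap[t+2a]|\ge t+a+d
 \qquad\text{or}\qquad
 |E\cap[t+2b]|\ge t+b+d .
\end{equation}
\end{lemma}

\begin{proof}
Put $u=t+2a$ and $v=t+2b$. By maximality there is $G\in\F\setminus\A_b$, so
$w_G(v)\le-2$. For $F\in\F$, Lemma~\ref{lem:walk} gives $j\in[u,v]$ with
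\[
 0\le w_F(j)+w_G(j)\le w_F(u)+(j-u)+(v-j-2)=w_F(u)+2d .
\]
Thus every $F\in\F$ has $|F\cap[u]|\ge t+a-d$. Since $\F\not\subseteq\A_a$, we
get $d\ge1$. Starting instead from $G\in\F\setminus\A_a$ gives
$|F\cap[v]|\ge t+b-d$. A set satisfying~\eqref{eq:sandwich} therefore shares $t$
points with every edge, and it lies in $\F$ by maximality.
\end{proof}

\section{The head and tail boundaries}\label{sec:boundaries}

\subsection{Boundary orbits and conflicts}

Fix an ordered pair $(\F,x)$. Let $\ell$ be the largest integer such that $\F$ is
invariant under permutations of $[\ell]$. Let $s$ be the smallest integer such
that $\F$ is invariant under permutations of
\[
 R:=[s+1,n],\qquad\text{and put } m:=n-s.
\]
Since $\F\ne\binom{[n]}k$, we have $1\le\ell\le s<n$. For $\F=\A_i$ this gives
$\ell=s=t+2i$. By Lemma~\ref{lem:drop}, $x$ is constant on $[\ell]$ and on $R$.

The \emph{head boundary} $\partial^-$ consists of the edges whose orbit under
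permutations of $[\ell+1]$ is not contained in $\F$. The \emph{tail boundary}
$\partial^+$ is defined in the same way from permutations of $[s,n]$. Both are
nonempty. In each case, ``orbit'' refers to the corresponding group. By
compression, the sets of a head boundary orbit that lie in $\F$ are exactly those
omitting $\ell+1$. For a tail boundary orbit they are exactly those containing
$s$. The \emph{rank} of $F$ is $|F\cap[\ell]|$ in $\partial^-$ and $|F\cap[s]|$
in $\partial^+$.

Two members of the same boundary, possibly equal, \emph{conflict} if their orbits
contain sets with fewer than $t$ common points. To \emph{complete} a member means
to add its whole orbit to the family. The following facts underlie the arguments
of~\cite{AK,AKPushPull}.

\begin{lemma}\label{lem:conflict}
Let $(\F,x)$ be an ordered pair.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
 \item If $F,G\in\partial^-$ conflict, then their ranks sum to $\ell+t$, and
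 $F\cap G\subseteq[\ell]$.
 \item If $F,G\in\partial^+$ conflict, then their ranks sum to $s+t$, and
 $[s]\subseteq F\cup G$.
 \item Delete some members of one boundary, and complete some of its remaining
 members. If no completed member conflicts with a remaining member, the resulting
 family is $t$-intersecting. In particular, in an extremal pair every boundary
 member conflicts with some member.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $i,j$ be the ranks and $C=(F\cap G)\setminus[\ell+1]$. Write
$y_+=\max\{y,0\}$. Minimizing the intersection over permutations of $[\ell+1]$
and of $[\ell]$ gives
\[
 (i+j-\ell-1)_++|C|<t\le(i+j-\ell)_++|C| .
\]
Hence $i+j-\ell+|C|=t$, and after permuting $[\ell]$ in $F$ we may assume
$|F\cap G|=t$. If $C\ne\emptyset$, replacing a point of $C$ by $\ell+1$ in $F$
gives an edge that meets $G$ in $t-1$ points. So $C=\emptyset$.

For (2), let $u=|F\cap R|$, $v=|G\cap R|$ and $C=F\cap G\cap[s-1]$. Now
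\[
 |C|+(u+v+1-m)_+<t\le|C|+1+(u+v-m)_+ .
\]
Hence $u+v<m$ and $|C|=t-1$, and we may assume that $F$ and $G$ are disjoint on
$R$. A point of $[s]\setminus(F\cup G)$ could replace $s$ in $F$ and reduce the
intersection to $t-1$. So $[s]\subseteq F\cup G$, and the ranks sum to $s+t$.

For (3), the nonboundary edges form an invariant subfamily of $\F$, so they
$t$-intersect every set in the orbit of any edge. All other pairs are covered by
the hypothesis or lie in $\F$. The last assertion follows from maximality.
\end{proof}

\subsection{Elimination of the off-diagonal layers}

Call $\partial^-$ \emph{diagonal} if all its members have rank $(\ell+t)/2$. Call
$\partial^+$ diagonal if all its members have rank $(s+t)/2$. In an extremal pair
every $t$-intersecting family has mass at most $1$. If a boundary is not
diagonal, this forces a steep drop of the Perron vector. The next two proofs show
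that such a drop is incompatible with Lemma~\ref{lem:perron}.

\begin{lemma}\label{lem:head-diagonal}
Let $(\F,x)$ be an extremal pair. If $\sigma\le k-(\ell+t)/2$ or $\ell<t+2r$,
then $\partial^-$ is diagonal.
\end{lemma}

\begin{proof}
Suppose not. Let $\eps_i$ be the mass of the members of rank $i$, and put
\[
 c=\frac{\ell+t}2,\qquad A=c-\tau,\qquad
 \eta=\frac{x_{\ell+1}}{x_\ell},\qquad \eta_0=\frac Ac .
\]
By Lemma~\ref{lem:conflict}, the set of ranks is symmetric about $c$ and lies in
$[t,\ell]$. Hence $A\ge1$ and $K-A=k-c\ge1/2$. Some member has rank less than
$k$, and so contains a point beyond $\ell+1$. Thus $\eta>0$.

Let $i\ne j$ be ranks with $i+j=2c$. Delete the layer of rank $j$ and complete
the layer of rank $i$. The added sets have mass
$\eta\eps_i\binom\ell{i-1}/\binom\ell i$, so extremality gives
\begin{equation}\label{eq:head-exchange}
 \eps_j\ge\eta\,\frac{i}{j-\tau}\,\eps_i .
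\end{equation}
Multiplying this by the inequality with $i$ and $j$ interchanged, we obtain
\[
 \eta^2\le\frac{(i-\tau)(j-\tau)}{ij}=1-\frac{\tau(2c-\tau)}{ij}\le\eta_0^2 .
\]
Put $\xi=\eta/\eta_0\le1$. For $i<j$, inequality~\eqref{eq:head-exchange} gives
$\eps_i\ge\eta\frac j{i-\tau}\eps_j\ge\xi\eps_j$. Consequently
\[
 \xi(k-c)(i\eps_i+j\eps_j)\le c\bigl((k-i)\eps_i+(k-j)\eps_j\bigr).
\]
Indeed, the right side minus the left side increases with $\eps_i$, and at
$\eps_i=\xi\eps_j$ the number $2\xi c(k-c)\eps_j$ lies between the two sides. The
corresponding inequality for rank $c$ is trivial. Summing over all ranks gives
\[
 \xi(k-c)\sum_ii\eps_i\le c\sum_i(k-i)\eps_i .
\]
By Lemma~\ref{lem:drop},
$\sum_ii\eps_i=\ell\,\iota_{\ell,\ell+1}\ge\ell\mu_\ell(1-\eta^{p-1})$. Counting
points beyond $\ell+1$ gives
$\sum_i(k-i)\eps_i\le(n-\ell-1)\mu_{\ell+1}=(n-\ell-1)\eta^p\mu_\ell$. Therefore
\[
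 \eta^{1-p}-1\le\frac{A(n-\ell-1)}{\ell(k-c)}
 =\frac{A}{2A+\tau-1}\left(2+\frac\sigma{K-A}\right)=:Z .
\]
On the other hand, $p-1\ge c-1/2$ and $\log\frac c{c-1}>\frac1{c-1/2}$, so
\[
 \eta^{p-1}\le(1-\tau/c)^{c-1/2}\le(1-1/c)^{\tau(c-1/2)}<e^{-\tau}.
\]
Thus $Z>e^\tau-1$.

If $\sigma\le k-c=K-A$, then $Z\le3/2<e-1$, a contradiction. Suppose instead that
$\ell<t+2r$. Then $A_0:=\lfloor A\rfloor$ satisfies $1\le A_0\le r$, and
\eqref{eq:N-sign} gives $\sigma A_0<\tau(K-A_0)$. If $\tau=1$, then
$\sigma\le K-A_0-1<K-A$, which is the previous case. If $\tau\ge2$, we use
$A\le\frac32A_0$ and $K-A\ge\frac12(K-A_0)$ to get $A\sigma/(K-A)<3\tau$. Then
\[
 Z<\frac{2A+3\tau}{2A+\tau-1}<3<e^2-1,
\]
again a contradiction.
\end{proof}

\begin{lemma}\label{lem:tail-diagonal}
Let $(\F,x)$ be an extremal pair. If $\sigma\ge1$, then $\partial^+$ is diagonal.
\end{lemma}

\begin{proof}
Suppose not. Let $\eps_u$ be the mass of the members with $u$ points in $R$, let
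$\eps=\sum_u\eps_u$, and put
\[
 q=k-\frac{s+t}2,\qquad Q=q+1,\qquad
 \eta=\frac{x_{s+1}}{x_s},\qquad \eta_0=\frac Q{Q+\sigma}.
\]
Then $m=2q+\sigma+1$. The values of $u$ that occur are symmetric about $q$, and
one of them exceeds $q$. Hence $q\ge1/2$, $\eta>0$ and $s>t$.

Every $F\in\partial^+$ has rank at least $t+1$. Indeed, Lemma~\ref{lem:walk}
gives $j\le s$ with $2|F\cap[j]|\ge j+t$. If the rank were at most $t$, this
would force $F\cap[s]=[t]$, whereas $s\in F$. Applying this to a member with
$u\ge q+1/2$, we get $k\ge u+3\ge Q+5/2$.

Let $u\ne v$ occur, with $u+v=2q$. Deleting layer $v$ and completing layer $u$
gives
\[
 \eps_v\ge\eta\,\frac{m-u}{u+1}\,\eps_u=\eta\,\frac{v+1+\sigma}{u+1}\,\eps_u .
\]
As before, the product of the two such inequalities shows that
$\eta^{-2}\ge(1+\frac\sigma{u+1})(1+\frac\sigma{v+1})\ge\eta_0^{-2}$. Put
$\xi=\eta/\eta_0\le1$. For $u>v$ we have $\eps_u\ge\xi\eps_v$, and hence
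\[
 u\eps_u+v\eps_v\ge\xi q(\eps_u+\eps_v).
\]
To see this, note that the difference increases with $\eps_u$, and at
$\eps_u=\xi\eps_v$ the number $2\xi q\eps_v$ lies between the two sides.

It follows that the boundary contributes $\sum_uu\eps_u/m\ge\xi\eps q/m$ to
$\mu_{s+1}$. It contributes $\eps$ to $\mu_s$. The other edges form a family
invariant under the transposition of $s$ and $s+1$, so
\[
 \eta^p\mu_s=\mu_{s+1}\ge\eta(\mu_s-\eps)+\xi\eps q/m .
\]
Since $\eta\ge\eta^p$, this gives $\eta^p\ge\xi q/m$, and so
$\eta_0^p\ge\eta_0\eta^{p-1}\ge q/m$. However, $p\ge Q+5/2$ and Bernoulli's
inequality give
\[
 \eta_0^{-p}\ge(1+\sigma)\left(1+\frac1Q\right)^{5/2}
 >(1+\sigma)\left(1+\frac1q\right)\ge\frac mq .
\]
The strict inequality follows from $Q\le2q$ when $q\ge1$, and from
$(5/3)^{5/2}>3$ when $q=1/2$. This is a contradiction.
\end{proof}

\section{The diagonal push and pull}\label{sec:moves}

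\subsection{Two comparison inequalities}

Let $(\F,x)$ be an ordered pair. If $\partial^-$ is diagonal, then $\ell=t+2a$
with $0\le a\le k-t$. For $j\in[\ell+2,n]$, the \emph{push at $j$} completes the
members of $\partial^-$ that contain $j$ and deletes the other members. If
$\partial^+$ is diagonal, then $s=t+2b$ with $0\le b\le k-t$, and we put
$q=k-t-b$. For $j\in[s-1]$, the \emph{pull at $j$} completes the members of
$\partial^+$ that omit $j$ and deletes the other members. By
Lemma~\ref{lem:conflict}, both operations produce $t$-intersecting families.

In either case, let $\eps$ be the mass of the boundary and $\pi_j\eps$ the mass
of the members that are completed. Let $\theta$ be the proportion of the sets in
a boundary orbit that lie in $\F$. The relevant parameters are
\[
 \theta=\frac{a+1}{\ell+1},\quad z:=\frac{\mu_{\ell+1}}{\mu_\ell}
 \quad\text{for the push},\qquad
 \theta=\frac{q+1}{m+1},\quad z:=\frac{\mu_{s+1}}{\mu_s}
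 \quad\text{for the pull}.
\]

The first inequality is the Perron tail symmetrization of Cao, Lu and
Zhang~\cite[Lemmas~2.7 and~2.8]{CLZ}, with $p$ in place of $k$.

\begin{lemma}\label{lem:symmetrization}
Suppose that $\pi_j\ge\theta$ and that the pull at $j$ does not increase the
spectral radius. Then
\[
 \left(\frac{\pi_j}\theta\right)^k\le
 \frac1\theta\left(1+\frac{1-\theta}q\right)^{-q},
\]
where the last factor is $1$ if $q=0$.
\end{lemma}

\begin{proof}
Replace each of $x_s,\ldots,x_n$ by $\alpha$, where
$(m+1)\alpha^p=x_s^p+mx_n^p$. The polynomial of the nonboundary edges is a
nonnegative combination of elementary symmetric polynomials in these variables.
By the Maclaurin and power-mean inequalities it does not decrease. The
contribution of the boundary is multiplied by
$(\pi_j/\theta)\,\alpha^{q+1}/(x_sx_n^q)$, so this factor is at most $1$. For
$q\ge1$, the AM--GM inequality gives
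$x_s^p(mx_n^p/q)^q\le(\alpha^p/\theta)^{q+1}$. Thus
$(\pi_j/\theta)^p\le\theta^{-1}(m\theta/q)^{-q}$, and
$m\theta/q=1+(1-\theta)/q$. For $q=0$, use $x_s^p\le\alpha^p/\theta$.
\end{proof}

The second inequality includes the gain at the selecting coordinate $j$.

\begin{lemma}\label{lem:compensation}
Suppose that $z>0$ and $\pi_j\ge\theta$, and put $\delta=\eps(1-\theta)$. If the
push at $j$ does not increase the spectral radius, then
\begin{equation}\label{eq:push}
 \frac{k-1/2}{1-\theta}\log\frac{\pi_j}\theta
 \le\log\frac{\mu_\ell}{\mu_{\ell+1}+\delta}.
\end{equation}
If the pull at $j$ does not increase the spectral radius, then
\begin{equation}\label{eq:pull}
 \frac{k-1/2}{1-\theta}\log\frac{\pi_j}\theta
 \le\log\left[\frac{\mu_s-\delta/2}{\mu_n}
 \left(1-\frac\delta{2\mu_1}\right)\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ agree with $\mu$ on the nonboundary edges. On each completed orbit $O$,
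let $\nu$ be uniform with total weight $\mu(O\cap\F)/\pi_j$. This is a
probability distribution on the new family. The old sets of $O$ have equal
masses, and each new set has $z^{1/p}$ times that mass. Hence
\[
 \sum_G\nu(G)\log\frac{\mu(G)}{\nu(G)}
 =\eps\left(\log\frac{\pi_j}\theta+\frac{1-\theta}p\log z\right).
\]
For the push, $\nu_{\ell+1}=\mu_{\ell+1}+\delta$ and
$\nu_j=\mu_j+\eps(1-\pi_j)$. For the pull, $\nu_s=\mu_s-\delta$ and
$\nu_j=\mu_j-\eps(1-\pi_j)$. Using the upper sign for the push and the lower sign
for the pull, define
\[
 g_c(y):=\frac1\eps\,\Phi\bigl(c\pm\eps(1-y),c\bigr)
 =\int_y^1\left|\log\left(1\pm\frac{\eps(1-v)}c\right)\right|\dd v .
\]
This decreases with $c$. For the push we have $\eps\pi_j\le\mu_j\le\mu_{\ell+1}$,
and we set $c=c'=\mu_{\ell+1}$. For the pull we have
$\eps\le\mu_s\le\mu_j\le\mu_1$, and we set $c=\mu_s$ and $c'=\mu_1$. Keeping only
the two coordinates above in Lemma~\ref{lem:entropy}, we obtain
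\[
 p\log\frac{\pi_j}\theta\le(1-\theta)\log\frac1z-g_c(\theta)-g_{c'}(\pi_j).
\]
In both cases, for $0<v\le\pi_j$ the integrand of $g_{c'}$ is at most
$\log(1/v)\le1/(2v)$. Thus
$g_{c'}(\theta)-g_{c'}(\pi_j)\le\frac12\log(\pi_j/\theta)$, and
\[
 \left(k-\frac12\right)\log\frac{\pi_j}\theta
 \le(1-\theta)\log\frac1z-g_c(\theta)-g_{c'}(\theta).
\]
For the push, the integrand is concave and vanishes at $v=1$. Hence
$g_c(\theta)\ge\frac{1-\theta}2\log(1+\delta/c)$, which gives~\eqref{eq:push}.
For the pull, the integrand is convex. Hence
$g_c(\theta)\ge-(1-\theta)\log(1-\frac\delta{2c})$, and likewise for $c'$. As
$\mu_{s+1}=\mu_n$, this gives~\eqref{eq:pull}.
\end{proof}

\subsection{The push}

The compensation makes the push profitable for every $a<r$, the same range as in
the cardinality problem.

\begin{proposition}\label{prop:push}
Let $(\F,x)$ be an ordered pair with diagonal head boundary, and suppose that
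$\ell=t+2a$ with $a<r$. Then some push strictly increases the spectral radius.
\end{proposition}

\begin{proof}
Put $c=t+a$, so that $c\le\ell$, $c<k$ and $1-\theta=c/(\ell+1)$. Each member of
$\partial^-$ contains $k-c$ of the $2(k-c)+\sigma$ points of $[\ell+2,n]$. Choose
$j$ with $\pi_j\ge(k-c)/(2(k-c)+\sigma)$. Then $z>0$. Since $N(a+1)$ is a
negative integer,
\[
 \log\frac{\pi_j}\theta\ge1-\frac\theta{\pi_j}
 \ge\frac{-N(a+1)}{(k-c)(\ell+1)}\ge\frac1{(k-c)(\ell+1)} .
\]
We have $\iota_{\ell,\ell+1}=\eps c/\ell$, so
$\delta=\frac\ell{\ell+1}\iota_{\ell,\ell+1}$. The maximum of $z^{1-1/p}-z$ on
$[0,1]$ is $\frac1p(1-\frac1p)^{p-1}\le\frac1{2k}$. Lemma~\ref{lem:drop}
therefore gives
\[
 \frac{\mu_{\ell+1}+\delta}{\mu_\ell}
 \ge\frac\ell{\ell+1}\bigl(z+1-z^{1-1/p}\bigr)
 \ge\frac\ell{\ell+1}\cdot\frac{2k-1}{2k}.
\]
If the push at $j$ did not increase the radius, \eqref{eq:push} would imply
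\[
 1+\frac{2c-1}{2k-2c}=\frac{k-1/2}{k-c}
 \le c\left(\frac1\ell+\frac1{2k-1}\right)\le1+\frac c{2k-1}.
\]
This is false because $c\ge2$.
\end{proof}

\subsection{The pull}

The corresponding statement for the pull is as follows.

\begin{proposition}\label{prop:pull}
Let $(\F,x)$ be an ordered pair with diagonal tail boundary, and suppose that
$s=t+2b$ with $b\ge r+2$. Assume that $\F=\A_b$, or that $(\F,x)$ is an extremal
pair with $\ell\ge t+2r$. Then some pull strictly increases the spectral radius.
\end{proposition}

Throughout this subsection we assume the hypotheses of the proposition, and we
suppose for contradiction that \emph{no pull increases the radius}. Put
\[
 Q=q+1=K-b,\qquad N=N(b),\qquad W=\frac1{2Q}+\frac1{s-1},\qquad V=NW .
\]
By~\eqref{eq:N-sign},
\begin{equation}\label{eq:N-lower}
 N=\sigma b-\tau Q\ge(b-r-1)(\sigma+\tau)\ge\sigma+\tau .
\end{equation}
In particular $\sigma\ge1$. We have $s-1=2b+\tau$, $m=2Q+\sigma-1\ge2Q$ and
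$\theta=Q/(2Q+\sigma)$. Each member of $\partial^+$ omits $b$ points of $[s-1]$,
so the average of the $\pi_j$ is $\pi:=b/(s-1)$. Since $2Q+s-1<2k$,
\begin{equation}\label{eq:gain}
 \max_j\frac{\pi_j}\theta\ge\frac\pi\theta=1+\frac N{Q(s-1)}\ge1+\frac Vk .
\end{equation}

Tail symmetrization disposes of all cases in which this gain is not small.

\begin{lemma}\label{lem:small}
We have $Q>5\sigma$, $k\ge14$ and $V<1/3$. Moreover, $\pi_j<1/2$ for every
$j\in[s-1]$.
\end{lemma}

\begin{proof}
Suppose first that $q=0$. Then $k=b+\tau+1\ge4$, $b\le N+\tau$ and $N\ge\tau+1$.
The number $U=kN/(2b+\tau)$ therefore satisfies
\[
 U-\frac N2=\frac{N(\tau+2)}{2(2b+\tau)}
 \ge\frac{N(\tau+2)}{2(2N+3\tau)}
 \ge\frac{(\tau+1)(\tau+2)}{2(5\tau+2)}\ge\frac37 .
\]
Hence
\[
 \left(\frac\pi\theta\right)^k=\left(1+\frac Uk\right)^k
 \ge1+U+\frac38U^2\ge2U+\frac13>N+1\ge\sigma+2=\frac1\theta,
\]
contrary to Lemma~\ref{lem:symmetrization}.

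So $q\ge1$, $K\ge4$ and $k\ge5$. As $1-\theta\ge\frac12+\frac1{4q+6}$, the
binomial theorem gives
\[
 \left(1+\frac{1-\theta}q\right)^q
 \ge\frac32+\frac1{4q+6}+\frac{q-1}{8q}\ge\frac85 .
\]
Here the last step is an equality for $q=1$, and the middle expression is at
least $13/8$ for $q\ge2$. Put $\kappa=\sigma/Q$, so that $1/\theta=2+\kappa$.
Lemma~\ref{lem:symmetrization} yields
\begin{equation}\label{eq:five-eighths}
 \max_j\left(\frac{\pi_j}\theta\right)^k\le\frac5{8\theta},
 \qquad\text{and hence}\qquad
 1+V+\frac25V^2\le\frac58(2+\kappa).
\end{equation}
Since $V\ge\kappa/2$, the second inequality forces $\kappa<3$, that is,
$\theta>1/5$.

By~\eqref{eq:N-lower}, $N(Q+1)\ge\sigma b-\tau Q+Q(\sigma+\tau)=\sigma K$. Using
$b(Q+1)\le(K+1)^2/4$ and $k\ge K+1$, we get
\[
 k\log\frac\pi\theta\ge k\left(1-\frac\theta\pi\right)
 =\frac{kN}{b(2Q+\sigma)}\ge\frac{4K}{K+1}(1-2\theta).
\]
Define the concave functions $f_c(y)=c(1-2y)+\log(8y/5)$.
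By~\eqref{eq:five-eighths}, $f_c(\theta)\le0$ whenever $c\le4K/(K+1)$. Now
$f_3(1/5)>0.66$ and $f_3(3/7)>0.05$, so $\theta>3/7$ and $\kappa<1/3$.

We have $Q\ge1/\kappa$. Also \eqref{eq:N-lower} gives
$\sigma(b-1)\ge\tau(Q+1)$, so $b-1>1/\kappa$. Thus $Q\ge4$, $b\ge5$ and $K\ge9$,
and we may take $c=18/5$. The function $f_{18/5}$ is positive at $3/7$, and
\[
 f_{18/5}(5/11)=\frac{18}{55}-\log\frac{11}8>0.008 .
\]
Therefore $\theta>5/11$ and $\kappa<1/5$. It follows that $Q\ge6$, $b\ge7$ and
$k\ge14$. Moreover $1+V+\frac25V^2<11/8$, which gives $V<1/3$.

Finally, if some $\pi_j\ge1/2$, then~\eqref{eq:five-eighths} gives
$(1+\kappa/2)^{k-1}\le5/4$. This is impossible because $(k-1)\kappa\ge1$.
\end{proof}

We next fix the parameters for Lemma~\ref{lem:sandwich}. If $\F=\A_b$, put $a=b$
and $d=0$. Otherwise put $a=r$ and $d=b-r-1$. In the second case $\F$ is not a
Frankl family, since $s=t+2b$. In both cases $\F$ is invariant under permutations
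of $L:=[t+2a]$ and contains every $k$-set satisfying~\eqref{eq:sandwich}.

\begin{lemma}\label{lem:window}
We have $d\ne1$ and $d\le\min\{a,q\}$.
\end{lemma}

\begin{proof}
We may assume $\F\ne\A_b$, so that $d\ge1$ and the pair is extremal.
By~\eqref{eq:N-lower} and $V<1/3$,
\[
 3d(\tau+1)\le3N<\min\{2Q,\,2b+\tau\}.
\]
Hence $d\le q$ and $b\ge3d$. The latter gives $a=b-d-1\ge d$.

Suppose that $d=1$, so $\ell\ge s-4$. Lemma~\ref{lem:sandwich}, applied to the
indices $b-1$ and $b$, shows that $\ell\le s-3$. Then $\sigma<Q<k-(\ell+t)/2$, so
$\partial^-$ is diagonal by Lemma~\ref{lem:head-diagonal}. By parity,
$\ell=s-4$.

Two conflicting members of $\partial^-$ omit $s-3$ and are disjoint outside
$[\ell]$. So some $F\in\partial^-$ has at most one point in $\{s-2,s-1,s\}$. Since
$\pi_{s-2}+\pi_{s-1}<1$, some $G\in\partial^+$ contains all three of these points.
At the positions $s-4,\ldots,s$ we then have
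\[
 w_F\le(0,-1,0,-1,-2),\qquad w_G\le(-2,-3,-2,-1,0).
\]
This contradicts Lemma~\ref{lem:walk}.
\end{proof}

We can now bound the total drop of the Perron vector.

\begin{lemma}\label{lem:oscillation}
Let $h=1-\mu_n/\mu_1$. Then $h\le8/13$ and $(1-1/k)^2h^2\le V$.
\end{lemma}

\begin{proof}
Put $\ell_0=|L|$, $I_0=t+a+d$ and $J_0=q-d$. By Lemma~\ref{lem:window},
$I_0\le\ell_0$ and $J_0\ge0$. Partition $\F$ according to the trace on
$[s]\setminus L$. Consider a class that contains an edge counted by $\iota_{1n}$,
and let this edge have $i$ points in $L$ and $j$ points in $R$. By symmetry and
compression, the class consists of all sets with the given trace that have $i+y$
points in $L$ and $j-y$ points in $R$, for $y\ge0$. Since the sets with $y=-1$ are
missing, \eqref{eq:sandwich} gives $i\le I_0$ and $j\ge J_0$.

As $x_1\ge x_n$, the edges of this class counted by $\iota_{1n}$ carry at most the
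fraction
\[
 H(i,j):=\binom{\ell_0-1}{i-1}\binom{m-1}{j}\bigg/
 \sum_{y\ge0}\binom{\ell_0-1}{i-1+y}\binom m{j-y}
\]
of the mass of its edges through the vertex $1$. The expression
\[
 \frac1{H(i,j)}=\frac m{m-j}\sum_{y\ge0}\ \prod_{v=0}^{y-1}
 \frac{(\ell_0-i-v)_+\,(j-v)_+}{(i+v)(m-j+1+v)}
\]
decreases with $i$ and increases with $j$. Summing over the classes and applying
Lemma~\ref{lem:drop}, we find
\[
 (1-1/k)h\le\iota_{1n}/\mu_1\le H:=H(I_0,J_0).
\]
Since $k\ge14$, it remains to prove that $H\le4/7$ and $H^2\le V$.

Let $Y\ge0$ be a random integer with $\Pr(Y=y)$ proportional to
$c_y=\binom{\ell_0}{I_0+y}\binom m{J_0-y}$. Put
\[
 I=I_0+Y,\qquad J=J_0-Y,\qquad \bar y=\E Y,\qquad
 \alpha=\frac{\E I}{\ell_0},\qquad \beta=\frac{\E J}m .
\]
The weights satisfy
\[
 c_{y+1}(I_0+y+1)(m-J_0+y+1)=c_y(\ell_0-I_0-y)(J_0-y).
\]
Summing over $y\ge0$ gives $\Pr(Y=0)\,I_0(m-J_0)=\E(mI-\ell_0J)$, and so
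\[
 H=\frac{\Pr(Y=0)\,I_0(m-J_0)}{m\,\E I}=1-\frac\beta\alpha .
\]
Multiplying by $y+1$ before summing gives
\[
 \E\bigl[Y(mI-\ell_0J)-(\ell_0-I)J\bigr]=0 .
\]
The expression in brackets is a quadratic in $Y$ with leading coefficient
$m+\ell_0-1>0$. By Jensen's inequality, $\bar y(\alpha-\beta)\le(1-\alpha)\beta$.
As $\alpha\ge1/2$, dividing by $\alpha$ yields
\begin{equation}\label{eq:overshoot}
 2\bar yH\le1-H .
\end{equation}

Put $M=\max\{\sigma,\tau\}$. Both $1/(2\alpha)$ and $2\beta$ lie between $0$ and
$1$, and $\ell_0+t+2d\ge s$. Therefore
\begin{align*}
 H\le\left(1-\frac1{2\alpha}\right)+(1-2\beta)
 &=\frac{t+2d+2\bar y}{\ell_0+t+2d+2\bar y}+\frac{\sigma+1+2d+2\bar y}m\\
 &\le(M+1+2d+2\bar y)W .
\end{align*}
Multiplying by $H$ and using~\eqref{eq:overshoot}, we obtain
\[
 H^2\le\bigl((M+2d)H+1\bigr)W .
\]
If $d=0$, then $N\ge M+1\ge2$, and this gives $H^2\le V(1+H)/2$. If $d\ge2$, then
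$N\ge d(M+1)\ge4$. Hence $M+2d\le N+1\le5N/4$, and $H^2\le V(1+5H)/4$. Since
$V<1/3$, either inequality implies $H<4/7$, and then $H^2\le V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pull}]
Since $q\ge1$, we have $\mu_n>0$. Put $\lambda=\frac m{m+1}(1-\frac1k)$. As
$\iota_{s,s+1}=\eps(m-q)/m$, Lemma~\ref{lem:drop} gives
\[
 \delta=\frac m{m+1}\,\iota_{s,s+1}\ge\lambda(\mu_s-\mu_n).
\]
Let $u=\mu_s/\mu_n-1$, so that $0\le u\le h/(1-h)$. The bracket
in~\eqref{eq:pull} is at most
\[
 \left(1+\Bigl(1-\frac\lambda2\Bigr)u\right)
 \left(1-\frac{\lambda(1-h)}2\,u\right).
\]
On the stated interval, the derivative of this product with respect to $u$ is at
least $(1-\lambda)(1-\lambda h/2)\ge0$. So the product is at most
\[
 \frac{(1-\lambda h/2)^2}{1-h}=1+\frac{(1-\lambda)h+\lambda^2h^2/4}{1-h}.
\]
The Cauchy--Schwarz inequality gives
$\frac1k\le\frac2{2Q+s-1}\le\frac18\bigl(\frac1{2Q}+\frac9{s-1}\bigr)$. Since
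$N\ge2$, it follows that
\[
 1-\lambda\le\frac1{2Q}+\frac1k\le\frac98W\le\frac9{16}V .
\]
By Lemma~\ref{lem:oscillation}, the right side of~\eqref{eq:pull} is therefore at
most
\[
 \frac{13}5\left(\frac9{16}\cdot\frac8{13}+\frac14\right)V=\frac{31}{20}V .
\]
Now choose $j$ with $\pi_j$ maximal. Lemma~\ref{lem:small} gives
$1-\theta<6/11$, $k\ge14$ and $V<1/3$. By~\eqref{eq:gain}, the left side
of~\eqref{eq:pull} is at least
\[
 \frac{11}6\cdot\frac{k-1/2}{k+V}\,V\ge\frac{11}6\cdot\frac{81}{86}\,V
 >\frac{17}{10}V .
\]
As $V>0$, this contradicts Lemma~\ref{lem:compensation}.
\end{proof}

\subsection{The extremal families}

The two propositions leave at most two coordinates between the head and the tail
of an extremal family, and this determines the family.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F_0$ be spectrally extremal. After a permutation, it has a nonincreasing
Perron vector $x$. Let $(\F,x)$ be the extremal pair from
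Lemma~\ref{lem:compression}. By Lemma~\ref{lem:head-diagonal} and
Proposition~\ref{prop:push}, we have $\ell\ge t+2r$.

Suppose that $r=k-t$. Since $[k]\in\F$, we get
$\F\supseteq\binom{[2k-t]}k=\A_{k-t}$. No other $k$-set $t$-intersects all these
edges, so $\F=\A_r$. Suppose now that $r<k-t$. Then $\sigma\ge1$
by~\eqref{eq:N-sign}. Lemma~\ref{lem:tail-diagonal} and
Proposition~\ref{prop:pull} give $s\le t+2r+2$. By Lemma~\ref{lem:sandwich} with
the indices $r$ and $r+1$, we conclude that $\F\in\{\A_r,\A_{r+1}\}$. This proves
the upper bound.

Write $\F=\A_i$. By Lemma~\ref{lem:drop}, $x$ takes one value on $[t+2i]$ and a
strictly smaller value elsewhere. The edges of $\A_i$ have positive monomials by
Lemma~\ref{lem:perron}. Hence each of them has a strictly larger monomial than
any $k$-set outside $\A_i$. Since $|\F_0|\le|\A_i|$ and
$P_{\F_0}(x)=P_{\A_i}(x)$, it follows that $\F_0=\A_i$. This proves the equality
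statement.

Finally, both boundaries of $\A_i$ are diagonal. For $i<k-t$, its push at $j$ is
\[
 \{F:|F\cap([t+2i+1]\cup\{j\})|\ge t+i+1\},
\]
a copy of $\A_{i+1}$. For $i\ge1$, its pull at $j$ is
\[
 \{F:|F\cap([t+2i-1]\setminus\{j\})|\ge t+i-1\},
\]
a copy of $\A_{i-1}$. Propositions~\ref{prop:push} and~\ref{prop:pull} now
give~\eqref{eq:unimodal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The hypothesis of (2) says that $r\ge1$, so $\rho_0<\rho_1$.

For (1) we may assume $r<k-t$. Consider the pulls of $\A_{r+1}$. By symmetry
$\pi_j=1/B$ for all $j$. With $Q=k-t-r$ we have $1/\theta=(n-(r+1)B)/Q$, so
\[
 \frac{\pi_j}\theta=1+\frac{n-KB}{QB}\ge1+\frac{\log B}Q .
\]
If $\rho_r\le\rho_{r+1}$, then Lemma~\ref{lem:symmetrization} gives
$(\pi_j/\theta)^{k-1}\le B$. On the other hand, $\log(1+y)\ge2y/(2+y)$ for
$y\ge0$, and $2(k-1-Q)\ge t>\log B$. Thus
\[
 (k-1)\log\frac{\pi_j}\theta\ge\frac{2(k-1)\log B}{2Q+\log B}>\log B .
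\]
Hence $\rho_r>\rho_{r+1}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The case \texorpdfstring{$t=1$}{t=1} and smaller exponents}
\label{sec:final}

Let $t=1$ and $k\ge2$. For $p=k$, Cao, Lu and Zhang~\cite[Theorem~1.3]{CLZ}
proved that, up to permutation, the only extremal family is $\A_{k-1}$ when
$n=2k$ and $\A_0$ when $n>2k$. The one exception is $(n,k)=(5,2)$, where the
extremal families are $\A_0$ and $\A_1$.

Their result extends to $p>k$. Indeed, H\"older's inequality gives
\[
 \rho^{(p)}(\F)\le(k|\F|)^{1-k/p}\,\rho^{(k)}(\F)^{k/p}.
\]
Equality holds for $\A_0$ and $\A_{k-1}$, since in these families all edges have
the same monomial at a Perron vector. For $n>2k$, full stars maximize both
factors, and by the Erd\H{o}s--Ko--Rado theorem only they maximize the first. For
$n=2k$, copies of $\A_{k-1}$ maximize both factors, and only they maximize the
second. The case $t=k$ is trivial. Together with Theorem~\ref{thm:main}, this
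gives the following statement, which contains~\cite[Conjecture~6.1]{CLZ} and its
strong form.

\begin{corollary}
Let $1\le t\le k$, $n>2k-t$ and $p\ge k$. Every $t$-intersecting subfamily of
$\binom{[n]}k$ of maximum $p$-spectral radius is a Frankl family up to
permutation.
\end{corollary}

Our estimates use $p\ge k$ throughout, and they do not cover smaller exponents.
For large $n$ that range is covered by~\cite{KLM}. We leave the general case
open.

\begin{problem}
Let $1\le t<k$, $n>2k-t$ and $1<p<k$. Is the maximum $p$-spectral radius of a
$t$-intersecting subfamily of $\binom{[n]}k$ always attained by a Frankl family?
\end{problem}

\end{document}
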